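\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Non-adiabatic force of an ideal quantum gas:\\ quadratic law, wall friction and friction echoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-adiabatic force of an ideal quantum gas on a moving hard wall has been reported to be quadratic in the wall velocity $v$. We determine in what sense this holds, without expanding in $v$. Firstly, for an arbitrary dilation of a cavity of any shape, we prove a quadratic bound on the excess work that is independent of $\hbar$, temperature and level spacing. At constant velocity the mean non-adiabatic force is exactly quadratic, but the instantaneous force is never even in $v$. Secondly, for a piston of length $L_0$ at positive temperature, we obtain the instantaneous force in the thermodynamic limit, uniformly in time, with error $O(|v|L_0^{\delta-1}\ln L_0)$ for any $\delta>0$. The non-adiabatic force starts as linear wall friction. In the comoving frame it converges to $\rho v^2/3$, where $\rho$ is the mass per unit length, at every irrational fraction of the revival time. Near every rational fraction $p/q$ the linear force returns, with amplitude and duration both proportional to $1/q$. These limits are also established for the Fermi gas at zero temperature.
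\end{abstract}
\maketitle

\section{Introduction}

A gas in a cavity with a moving wall cannot follow the instantaneous eigenstates, so the force on the wall departs from its adiabatic value. Is this departure a friction, linear in the wall velocity $v$, or is it even in $v$? Both answers are found in the literature.

The problem goes back to Hill and Wheeler \cite{hill}. The wall formula of Blocki {\it et al.} \cite{blocki} predicts linear friction. Barnett, Cohen and Heller \cite{barnett} showed within linear response that the low-frequency friction of a chaotic cavity vanishes for dilations. A slowly accelerated piston feels an added mass, equal to one third of the mass of the gas \cite{mass}. Nakamura {\it et al.} \cite{nak11} considered a wall set in motion at $t=0$. They introduced a force operator and concluded, from an expansion in $v$, that the non-adiabatic force is quadratic in $v$ and directed inwards. This operator was then used to derive equations of state for large systems, with a quadratic term that depends on temperature and vanishes with $\hbar$ \cite{nak12}. Fast-forwarded expansions were treated in Ref.~\cite{baba}.

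A separate line of work concerns fractional revivals in a box \cite{revival}. These are known for a single wave function between uniformly moving walls \cite{cooney}, and related density patterns have been studied for a Fermi gas released into a larger box \cite{groch}. To our knowledge, none of these works gives the force of a large gas on a moving wall, with controlled error, from the first collision up to and beyond the revival time.

In this paper we obtain such a formula (Theorem~\ref{th2}). The wall formula and a quadratic law appear as two of its regimes. It also shows that the linear friction, after dying out, returns at every rational fraction of the revival time. We call these returns friction echoes. In addition we prove a non-perturbative form of the quadratic law for any cavity shape and any time dependence of the dilation (Theorem~\ref{th1}).

Section~\ref{force} defines the force and compares it with the operator of Ref.~\cite{nak11}. Section~\ref{general} treats general cavities. Section~\ref{piston} states the result for the piston, and Section~\ref{proof} proves it. Section~\ref{soft} deals with a soft wall, and Section~\ref{concl} concludes. Technical estimates are given in two Appendices. We set $\hbar=m=1$.

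\section{Force on the wall}\label{force}

\subsection{Definition and energy balance}

Let $\Omega_0\subset\mathbb R^d$ be a bounded domain with smooth boundary. The cavity at time $t$ is $\Omega_t=\lambda\Omega_0$, where $\lambda=L(t)/L_0>0$. The wall is at rest for $t<0$. For $t\ge0$ the function $L$ is twice continuously differentiable, with $L(0)=L_0$ and $\dot L(0^+)=v$. The one-dimensional piston is the case $\Omega_0=(0,L_0)$.

The gas initially occupies the Dirichlet eigenstates $\varphi_\ell$, of energies $E_1\le E_2\le\cdots$, with mean occupation numbers $f_1\ge f_2\ge\cdots\ge0$. We assume $0<\sum f_\ell E_\ell^2<\infty$. This covers Fermi, Bose and Boltzmann gases at any temperature. We write $N=\sum f_\ell$ and $\cE_0=\sum f_\ell E_\ell$.

Let $\psi_\ell$ be the state evolving from $\varphi_\ell$, and let $\nu$ be the outward normal. The momentum flux through a hard wall is $\frac12|\partial_\nu\psi_\ell|^2$, so the force conjugate to $L$ is
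\begin{equation}\label{Fdef}
F(t)=\frac1{2L}\sum_\ell f_\ell\oint_{\partial\Omega_t}(x\cdot\nu)\,|\partial_\nu\psi_\ell|^2 .
\end{equation}
We use the standard scale and gauge transformation \cite{scale},
\begin{equation}
\psi_\ell(x,t)=\lambda^{-d/2}e^{i\dot\lambda|x|^2/2\lambda}\phi_\ell(x/\lambda,s),\qquad s=\int_0^t\frac{dt'}{\lambda^2}.
\end{equation}
It leads to a Dirichlet problem in the fixed domain $\Omega_0$:
\begin{equation}\label{comov}
i\partial_s\phi_\ell=-\tfrac12\nabla^2\phi_\ell+\tfrac12\lambda^3\ddot\lambda|x|^2\phi_\ell,\qquad \phi_\ell(x,0)=e^{-iv|x|^2/2L_0}\varphi_\ell(x).
\end{equation}
Multiplication by $|x|^2$ is bounded on $H^2\cap H^1_0$. The Dyson series therefore converges in this space, and Eq.~(\ref{Fdef}) is finite and continuous in time. We have $F=\cF/\lambda^3$, where $\cF$ is the expression (\ref{Fdef}) formed with $\phi_\ell$, $\Omega_0$ and $L_0$. The adiabatic force is $F_{\rm ad}=\cF_0/\lambda^3$, with $\cF_0=2\cE_0/L_0$.

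Introduce
\begin{equation}
\cE=\frac12\sum_\ell f_\ell\int|\nabla\phi_\ell|^2,\qquad
\cD=\frac1{L_0}\sum_\ell f_\ell\,{\rm Im}\int\bar\phi_\ell\,x\cdot\nabla\phi_\ell,\qquad
\cM=\frac1{L_0^2}\sum_\ell f_\ell\int|x|^2|\phi_\ell|^2 .
\end{equation}
Rellich's identity \cite{rellich} states that, for $u\in H^2\cap H_0^1$,
\[
2\,{\rm Re}\int(\nabla^2\bar u)\,x\cdot\nabla u=(d-2)\int|\nabla u|^2+\oint(x\cdot\nu)|\partial_\nu u|^2 .
\]
With Eq.~(\ref{comov}) it gives
\begin{equation}\label{moments}
\frac{d\cM}{ds}=\frac{2\cD}{L_0},\qquad \frac{d\cE}{ds}=-\lambda^3\ddot L\,\cD,\qquad \frac{d\cD}{ds}=\frac{2\cE}{L_0}-\lambda^3\ddot L\,\cM-\cF .
\end{equation}
The energy in the laboratory frame is
\begin{equation}\label{energy}
E=\cE/\lambda^2+\dot L\,\cD/\lambda+\tfrac12\dot L^2\cM .
\end{equation}
Differentiating it with Eq.~(\ref{moments}), we find $\dot E=-\dot LF$. Thus $F$ is the force required by energy conservation.

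\subsection{Comparison with the earlier force operator}

Reference~\cite{nak11} uses $\hat F=\hat p^2/L-\dot L(\hat x\hat p+\hat p\hat x)/2L^2$. At constant velocity the same transformation gives
\begin{equation}\label{compare}
\langle\hat F\rangle=\frac{2\cE}{L_0\lambda^3}+\frac{v\cD}{L_0\lambda^2}=F+\frac1{\lambda^2}\frac{d}{dt}(\lambda\cD).
\end{equation}
Theorem~\ref{th1} will show that $\cE-\cE_0=O(v^2)$ and $\cD=O(v)$. Hence $\langle\hat F\rangle$ indeed has no linear term. However, it differs from $F$ by the last term of Eq.~(\ref{compare}), which is of first order in $v$. It therefore does not satisfy the energy balance.

\section{Quadratic law in a cavity of any shape}\label{general}

Put $R=\sup_{\Omega_0}|x|/L_0$, $M=\cM(0)$ and $V(t)=|v|+\int_0^t\lambda|\ddot L|\,dt'$.

\begin{theorem}\label{th1}
For every protocol $L(t)$ as above,
\begin{equation}\label{law}
F-F_{\rm ad}=\frac{2(\cE-\cE_0)}{L_0\lambda^3}-\cM\ddot L-\frac{\dot\cD}{\lambda},
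\qquad 0\le2(\cE-\cE_0)\le NR^2V^2,\qquad |\cD|\le NR^2V,
\end{equation}
and the excess work obeys
\begin{equation}\label{work}
0\le E-\cE_0/\lambda^2\le\tfrac12NR^2\big(|\dot L|+V/\lambda\big)^2 .
\end{equation}
If $L=L_0+vt$, then for all $s_1<s_2$
\begin{equation}\label{mean}
\left|\frac1{s_2-s_1}\int_{s_1}^{s_2}(\cF-\cF_0)\,ds-\frac{Mv^2}{L_0}\right|\le\frac{2NR^2|v|}{s_2-s_1}.
\end{equation}
In this case the impulse $J(s)=\int_0^s(\cF-\cF_0-Mv^2/L_0)\,ds'$ has the long-time mean $-Mv$. In particular, for $v\ne0$ the functions $\cF(s)$ belonging to $v$ and $-v$ are different.
\end{theorem}

{\it Proof.} The identity in Eq.~(\ref{law}) is the last of Eqs.~(\ref{moments}).

For the bounds we use passivity \cite{passive}. If $u_1,u_2,\dots\in H_0^1$ are orthonormal, Ky Fan's principle gives $\frac12\sum_{\ell\le K}\|\nabla u_\ell\|^2\ge\sum_{\ell\le K}E_\ell$ for every $K$. Since $f_\ell$ is non-increasing, summation by parts yields $\frac12\sum f_\ell\|\nabla u_\ell\|^2\ge\cE_0$. In the manner of Bloch's argument against ground-state currents, we take $u_\ell=e^{ib|x|^2/2L_0}\phi_\ell$. Then $\cE+b\cD+\frac12b^2\cM\ge\cE_0$ for all real $b$. It follows that $\cE\ge\cE_0$ and
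\begin{equation}\label{disc}
\cD^2\le2(\cE-\cE_0)\cM,\qquad \cM\le NR^2 .
\end{equation}

Let $Y=\sqrt{2(\cE-\cE_0)+\epsilon}$ with $\epsilon>0$. Equations~(\ref{moments}) and (\ref{disc}) give $|\dot Y|\le R\sqrt N\lambda|\ddot L|$. At $t=0$ we have $2(\cE-\cE_0)=Mv^2$. Integrating and letting $\epsilon\to0$ proves the first bound in Eq.~(\ref{law}). The second then follows from Eq.~(\ref{disc}). By Eqs.~(\ref{energy}) and (\ref{disc}), $E-\cE_0/\lambda^2$ lies between the two values
\[
\tfrac12\Big(\sqrt{2(\cE-\cE_0)}/\lambda\pm|\dot L|\sqrt{\cM}\Big)^2 ,
\]
which proves Eq.~(\ref{work}).

At constant velocity $\cE=\cE_0+\frac12Mv^2$, so $\cF-\cF_0=Mv^2/L_0-d\cD/ds$. This gives Eq.~(\ref{mean}). Since $\cD(0)=-Mv$, we also have $J=-Mv-\frac12L_0\,d\cM/ds$, and $\cM$ is bounded. $\square$

We add three comments.

i) If a given stroke is slowed down, $L(t)\to L(\epsilon t)$, Eq.~(\ref{work}) bounds the excess work per particle by a constant times $\epsilon^2$. A steady friction would give a term of order $\epsilon$. The constant depends only on the stroke and on $R$. No spectral gap or ergodicity is needed, so this extends the conclusion of Ref.~\cite{barnett} beyond chaos and beyond linear response.

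ii) The mean non-adiabatic force $Mv^2/L_0$ points outwards, whereas Ref.~\cite{nak11} reports the opposite sign. For the piston, $M=\sum_\ell f_\ell(\frac13-\frac1{2\pi^2\ell^2})$. Note that Eq.~(\ref{comov}) defines $\cF(s)$ for all real $s$ when $\ddot L=0$. A compression runs through all $s\ge0$, while an expansion covers $0\le s<L_0/v$.

iii) The linear term is present already for one particle. For the piston, let $k_n=\pi n/L_0$. Expand the initial data of Eq.~(\ref{comov}) to first order in $H^2$, using
\[
2\int_0^1y^2\sin(\pi ny)\sin(\pi\ell y)\,dy=\frac{(-1)^{n+\ell}\,8n\ell}{\pi^2(n^2-\ell^2)^2}\qquad(n\ne\ell).
\]
At fixed $L_0$, and uniformly in $s$, this gives
\begin{equation}\label{linear}
\cF(s)=\cF_0-\frac{8v}{L_0^2}\sum_{\ell<n}(f_\ell-f_n)\frac{n^2\ell^2}{(n^2-\ell^2)^2}\sin\frac{(k_n^2-k_\ell^2)s}2+O(v^2).
\end{equation}

\section{Piston in the thermodynamic limit}\label{piston}

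\subsection{Force at all times}

We now take $\Omega_0=(0,L_0)$ and $L=L_0+vt$, so that $s=t/\lambda$. Let $f_\ell=f(k_\ell)$, where $f$ is a fixed even Schwartz function. This includes Fermi and Boltzmann gases at any positive temperature, and Bose gases with chemical potential below the bottom of the spectrum. It also includes a cylinder of any cross-section closed by a piston, since there $f(k)$ is the occupation summed over the transverse modes. The density and the pressure are
\[
\rho=\frac1{2\pi}\int f\,dk,\qquad P=\frac1{2\pi}\int k^2f\,dk .
\]
By Poisson summation, $\cF_0-P$ decays faster than any power of $L_0$.

The revival time is $s_*=2L_0^2/\pi$. Let $w$ be the odd, 2-periodic sawtooth with $w(z)=1-z$ for $0<z<2$. For a reduced fraction $p/q$, define the profile
\begin{equation}\label{K}
\cK_{p/q}(\xi)=\frac1{2\pi q}\sum_{j=0}^{q-1}\int k^2\Big[f\Big(k-v\,w\big(p+\tfrac{2j}q-k\xi\big)\Big)-f(k)\Big]dk .
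\end{equation}
A second function describes microscopic time scales. Put
\begin{equation}\label{g}
g_a(\eta)=\frac1{2\pi}\int k^af(k)e^{-2ik\eta}dk\qquad(a=0,1,2).
\end{equation}
Let $Z(x,\eta)=0$ for $|x|\ge|\eta|$, and otherwise
\begin{equation}\label{Z}
Z(x,\eta)=e^{-2ivx\sgn\eta}(g_2-v^2g_0)-e^{-2iv\eta\sgn x}\big(g_2+2v\,g_1\sgn x+v^2g_0\big),
\end{equation}
where $g_a=g_a(\eta)$. Define
\begin{equation}\label{B}
\cB(\sigma)=\frac1{\pi|\sigma|}\iint Z(x,\eta)\,e^{-2ix\eta/\sigma}\,dx\,d\eta .
\end{equation}
Neither $\cK_{p/q}$ nor $\cB$ depends on $L_0$.

\begin{theorem}\label{th2}
Fix $f$, $v_0>0$ and $0<\delta<1$. Let $L_0$ be large, $Q=L_0^{1-\delta}$ and $|v|\le v_0$. Given a real $s$, choose a reduced fraction $p/q$ with
\begin{equation}\label{dirichlet}
1\le q\le Q,\qquad \Big|\frac s{s_*}-\frac pq\Big|\le\frac1{qQ},
\end{equation}
which exists by Dirichlet's theorem. Put $\sigma=s-s_*p/q$. Then, for $\sigma\neq0$,
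\begin{equation}\label{main}
\cF(s)-\cF_0=\cK_{p/q}\Big(\frac\sigma{L_0}\Big)+\frac{1+(-1)^{pq}}{2q}\,\cB(\sigma)+O\Big(\frac{|v|\ln L_0}{L_0^{1-\delta}}\Big).
\end{equation}
Moreover, for every $K$,
\begin{equation}\label{bounds}
\Big|\cK_{p/q}(\xi)-\frac{\rho v^2}3\Big|\le\frac{C_K|v|}{q\,(1+q|\xi|)^K},\qquad |\cB(\sigma)|\le\frac{C|v|}{1+|\sigma|}.
\end{equation}
All constants are independent of $s$, $v$, $p$, $q$ and $L_0$.
\end{theorem}

The isolated instants $\sigma=0$ are reached by continuity of $\cF$.

\begin{corollary}\label{cor}
Let $L_0\to\infty$ at fixed $v$. For every irrational $\alpha$, and for every reduced $p/q$ and $\xi\ne0$,
\begin{equation}\label{limits}
\cF(\alpha s_*)\to P+\frac{\rho v^2}3,\qquad \cF\Big(\frac pqs_*+L_0\xi\Big)\to P+\cK_{p/q}(\xi).
\end{equation}
Both limits also hold for the Fermi gas at zero temperature, the second one provided that $v\xi\ne1$.
\end{corollary}

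{\it Proof.} For irrational $\alpha$ the denominator in Eq.~(\ref{dirichlet}) tends to infinity, so the first limit follows from Eq.~(\ref{bounds}). In the second limit, Eq.~(\ref{dirichlet}) holds for large $L_0$, and $\cB(L_0\xi)\to0$.

At zero temperature $f$ is the indicator function of $[-k_F,k_F]$. Each level contributes a non-negative force, so $\cF$ is monotone in $f$. Choose even, smooth functions $0\le f^-\le f\le f^+\le1$, supported in a fixed interval and converging to $f$ away from $\pm k_F$. Apply Eq.~(\ref{limits}) to $f^\pm$. The argument of $f$ in Eq.~(\ref{K}) is piecewise linear in $k$, with slope $1-v\xi\ne0$, so it equals $\pm k_F$ only on a null set. By dominated convergence, the upper and lower limits tend to the stated values. $\square$

\subsection{Wall friction and its echoes}

i) {\it The start.} For $p/q=0/1$, Eq.~(\ref{K}) gives
\begin{equation}
P+\cK_{0/1}(0^+)=\frac1\pi\int_0^\infty k^2f(k+v)\,dk=P-2\rho\langle|k|\rangle v+O(v^2).
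\end{equation}
This is the momentum flux of kinetic theory, and its linear term is the wall formula \cite{blocki}. The function $\cB$ describes how this force builds up over a microscopic time.

ii) {\it The quadratic regime.} By Eq.~(\ref{bounds}), the friction dies out once $s$ is large compared with the time of flight across the box. What remains is $\rho v^2/3$. At given density this does not depend on temperature, statistics or $\hbar$, in contrast with the coefficient found in Ref.~\cite{nak12}.

iii) {\it The echoes.} Expand Eq.~(\ref{K}) in $v$ and use $\sum_{j=0}^{q-1}w(z+2j/q)=w(qz)$. This gives
\begin{equation}\label{echo}
\cK_{p/q}(\xi)=-\frac vq\,\Gamma_{pq}(q\xi)+O(v^2),\qquad \Gamma_e(\xi)=-\frac1{2\pi}\int k^2f'(k)\,w(k\xi+e)\,dk .
\end{equation}
The function $\Gamma_e$ is odd and depends only on the parity of $e$. For even $pq$ the initial transient is repeated, $q$ times weaker and $q$ times faster. It is preceded by its time reverse, so the linear force switches from $+2\rho\langle|k|\rangle v/q$ to $-2\rho\langle|k|\rangle v/q$. For odd $pq$ it passes continuously through zero. For a Boltzmann gas at temperature $T$, the series $w(z)=\frac2\pi\sum_{m\ge1}m^{-1}\sin\pi mz$ gives
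\begin{equation}
\Gamma_e(\xi)=2\rho T\xi\sum_{m\ge1}(-1)^{em}(3-y_m^2)\,e^{-y_m^2/2},\qquad y_m=\pi m\xi\sqrt T .
\end{equation}

iv) {\it When they occur.} The echo $p/q>0$ takes place at $\lambda=(1-2vL_0p/\pi q)^{-1}$. A compression passes through all echoes, and an expansion through those with $2vL_0p<\pi q$. The error in Eq.~(\ref{main}) is proportional to $|v|$. It is therefore negligible against Eq.~(\ref{echo}) also for $v\sim1/L_0$, where the echoes occur at moderate $\lambda$.

\section{Exact analysis: proof of Theorem~\ref{th2}}\label{proof}

We write the force as a single sum over Fourier modes of a correlation function, as in the phase-space description of quantum carpets \cite{carpet}. We then separate the resonant terms and sum them.

Constants $C$ depend only on $\delta$, $v_0$ and finitely many Schwartz seminorms of $f$. The symbol $\omega(\eta)$ denotes any function bounded by $C_K(1+|\eta|)^{-K}$ for every $K$. For a $2L_0$-periodic function $u(x)$, let $\|u\|$ be its supremum plus its total variation over a period. Its Fourier coefficients satisfy
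\begin{equation}\label{BV}
|\hat u_r|=\Big|\frac1{2L_0}\int_{-L_0}^{L_0}u\,e^{-ik_rx}dx\Big|\le\frac{C\|u\|}{1+|r|}.
\end{equation}

\subsection{Single-sum representation}

Measure $x$ from the moving wall, and continue the wave functions as odd $2L_0$-periodic functions. Put $w=w(x/L_0)$ and $U=e^{-ivL_0w^2/2}$. The function $U$ is even and continuous, and $U'=ivwU$. The initial states are $\pm\sqrt{2/L_0}\,U\sin k_\ell x$. The derivative of $U\sin k_\ell x$ is the even part of
\[
\chi_\ell=(k_\ell+vw)\,Ue^{ik_\ell x},\qquad \ell\in\mathbb Z .
\]
Define
\begin{equation}\label{Feps}
b_\ell^\epsilon=\sum_{n\in\mathbb Z}\hat\chi_{\ell,n}\,e^{-(is+\epsilon^2)k_n^2/2},\qquad
\cF^\epsilon=\frac1{2L_0}\sum_{\ell\in\mathbb Z}f(k_\ell)\,|b^\epsilon_\ell|^2 .
\end{equation}
The odd part of $\chi_\ell$ drops out of $b^\epsilon_\ell$. Hence $b^\epsilon_{-\ell}=-b^\epsilon_\ell$, and $\cF=\lim_{\epsilon\to0}\cF^\epsilon$. Write $\cN=\cF-\cF_0$ and $\cN^\epsilon=\cF^\epsilon-\cF^\epsilon|_{v=0}$. Appendix~\ref{appA} shows that
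\begin{equation}\label{reg}
|\cN|\le C|v|L_0^3,\qquad |\cN-\cN^\epsilon|\le C|v|L_0^3\epsilon^{1/4}.
\end{equation}

Let $\eta_0=L_0^\delta/16$. Multiply $g_0$ by $\vartheta(\eta/\eta_0)$, where $\vartheta$ is smooth, even, equal to 1 near the origin and supported in $(-1,1)$. In every seminorm this changes $f$ by less than any power of $1/L_0$. The quantities $\cN$, $\cK_{p/q}$ and $\cB$ are linear in $f$, and each is bounded by $|v|L_0^3$ times a seminorm of $f$. This follows from Eq.~(\ref{reg}), the mean value theorem and Appendix~\ref{appB}, respectively. In proving Eq.~(\ref{main}) we may therefore assume that
\[
g_a(\eta)=0\quad\text{for }|\eta|\ge\eta_0 .
\]

Let a subscript $\pm$ denote evaluation at $x\pm\eta$. Introduce
\begin{align}
S(x,\eta)&=\frac1{2L_0}\sum_\ell f(k_\ell)\big[\chi_{\ell,-}\bar\chi_{\ell,+}-k_\ell^2e^{-2ik_\ell\eta}\big]\nonumber\\
&=U_-\bar U_+\big[g_2+v(w_-+w_+)g_1+v^2w_-w_+g_0\big]-g_2 .\label{S}
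\end{align}
The second line holds for $|\eta|\le L_0/2$, by Poisson summation. Let $A_r(\eta)$ be the $r$th Fourier coefficient of $S$ in $x$.

Expand $|b^\epsilon_\ell|^2$ as a sum over $n,n'$, and put $r=n-n'$ and $\mu=k_n+k_{n'}$. The exponential factors combine to
\[
e^{-ik_r\mu s/2}\,e^{-\epsilon^2k_r^2/4}\;\mathbb E\,e^{-i\mu\zeta},
\]
where $\zeta$ is a centred Gaussian variable of variance $\epsilon^2/2$. On the other hand, the $r$th coefficient of $\chi_{\ell,-}\bar\chi_{\ell,+}$ is $\sum_{n-n'=r}\hat\chi_{\ell,n}\overline{\hat\chi_{\ell,n'}}e^{-i\mu\eta}$. With $\alpha=s/s_*$ we have $k_rs/2=L_0r\alpha$. Therefore
\begin{equation}\label{single}
\cN^\epsilon=\sum_{r\in\mathbb Z}e^{-\epsilon^2k_r^2/4}\;\mathbb E\,A_r(L_0r\alpha+\zeta),\qquad A_r(\eta+L_0)=(-1)^rA_r(\eta).
\end{equation}

We have $|U_-\bar U_+-1|\le2|v\eta|$. The total variation of $U_-\bar U_+$ is $|v|\int|w_--w_+|\,dx\le8|v\eta|$. Hence $\|S(\cdot,\eta)\|\le|v|\omega(\eta)$ for $|\eta|\le L_0/2$. Also, $U_-\bar U_+$ is Lipschitz in $\eta$ with constant $2|v|$, and $w_\pm$ are Lipschitz in $\eta$ in the mean over $x$. For all $r,\eta,\eta'$ we conclude that
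\begin{equation}\label{Abound}
|A_r(\eta)|\le\frac{C|v|}{1+|r|},\qquad |A_r(\eta)-A_r(\eta')|\le C|v|\,|\eta-\eta'| .
\end{equation}
Furthermore, $A_r(\eta)=0$ unless $\eta$ lies within $\eta_0$ of a multiple of $L_0$.

\subsection{Selection of the resonant terms}

Put $\beta=\alpha-p/q\ne0$, and choose
\[
\epsilon=|\beta|L_0^{-16},\qquad r_{\max}=L_0^2/\epsilon .
\]
By Eq.~(\ref{reg}), $\cN-\cN^\epsilon=O(|v|/L_0)$. In Eq.~(\ref{single}), the terms with $|r|>r_{\max}$ contribute $O(|v|e^{-L_0^2})$. In the remaining terms, the event $|\zeta|>\eta_0$ contributes $O(|v|e^{-1/\epsilon^2}\ln r_{\max})=O(|v|\epsilon)$.

We are left with those $|r|\le r_{\max}$ for which some integer $j$, necessarily unique, satisfies $|r\alpha-j|\le2\eta_0/L_0=1/(8Q)$. With $u=rp-jq$, this condition reads
\begin{equation}\label{strip}
|r\beta+u/q|\le\frac1{8Q}.
\end{equation}

Fix $u\ne0$. Then Eq.~(\ref{strip}) forces $|r|\ge|u|/(2q|\beta|)$. It also confines $r$ to an interval of length $1/(4Q|\beta|)$. In addition $rp\equiv u\pmod q$, so $r$ lies in a single residue class modulo $q$. Since $q|\beta|\le1/Q$, these values of $r$ satisfy
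\[
\sum\frac1{|r|}\le\frac{2q|\beta|}{|u|}\Big(1+\frac1{4Qq|\beta|}\Big)\le\frac3{|u|Q}.
\]
Moreover $|u|\le q|\beta|r_{\max}+1\le L_0^{19}+1$, however small $\beta$ is. By Eq.~(\ref{Abound}), all terms with $u\ne0$ together contribute $O(|v|Q^{-1}\ln L_0)$.

The terms with $u=0$ have $(r,j)=(qm,pm)$ for an integer $m$. For them
\[
L_0r\alpha=L_0j+\eta_m,\qquad \eta_m=L_0qm\beta=\tfrac12k_{qm}\sigma,\qquad (-1)^{rj}=(-1)^{pqm}.
\]
There are at most $2/|\beta|$ such terms. By Eq.~(\ref{Abound}), dropping $\zeta$ and the factor $e^{-\epsilon^2k_r^2/4}$ changes each of them by $O(|v|\epsilon)$. Thus
\begin{equation}\label{resonant}
\cN=\sum_{m:\,|\eta_m|\le2\eta_0}(-1)^{pqm}A_{qm}(\eta_m)+O\big(|v|Q^{-1}\ln L_0\big).
\end{equation}

\subsection{Summation of the resonant terms}

For $|x|\le L_0$ and $|\eta|\le2\eta_0$, split $S=S_{\rm cl}+Z+S_{\rm rem}$. Here $Z$ is given by Eq.~(\ref{Z}), and
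\begin{equation}\label{Scl}
S_{\rm cl}=\frac1{2\pi}\int k^2[f(k-vw)-f(k)]e^{-2ik\eta}dk=e^{-2ivw\eta}\big(g_2+2vwg_1+v^2w^2g_0\big)-g_2 .
\end{equation}
All three parts vanish for $|\eta|\ge\eta_0$, so their sums may be extended to all $m$. Put $\Delta=|\eta_1|=\pi q|\sigma|/2L_0$.

{\it The remainder.} For $|x|>|\eta|$ we have $w_\mp=w\pm\eta/L_0$ and $U_-\bar U_+=e^{-2ivw\eta}$. There $S-S_{\rm cl}=-v^2(\eta/L_0)^2g_0\,e^{-2ivw\eta}$. For $|x|<|\eta|$ the points $x\pm\eta$ lie on opposite sides of the jump of $w$, and
\begin{gather*}
U_-\bar U_+=e^{-2ivx(1-|\eta|/L_0)\sgn\eta},\qquad w=\sgn x-x/L_0,\\
w_-+w_+=-2x/L_0,\qquad w_-w_+=x^2/L_0^2-(1-|\eta|/L_0)^2 .
\end{gather*}
Setting $x/L_0=\eta/L_0=0$ in $S-S_{\rm cl}$ gives exactly $Z$. Every correction carries a factor $v$ and a factor $x/L_0$ or $\eta/L_0$. Hence $\|S_{\rm rem}\|\le|v\eta|\omega(\eta)/L_0$. The term $m=0$ vanishes, and by Eq.~(\ref{BV}) the others contribute at most
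\[
\frac{C|v|}{qL_0}\,\Delta\sum_{m\ne0}\omega(m\Delta)=O(|v|/L_0).
\]

{\it The classical part.} For $\xi=\sigma/L_0\neq0$, consider the continuous 2-periodic function
\[
\Theta(z)=\frac1{2\pi}\int k^2\big[f\big(k-vw(z-k\xi)\big)-f(k)\big]dk .
\]
Shifting $z$ by $k\xi$ shows that $\hat\Theta_r=\frac12\int_{-1}^1\Theta e^{-i\pi rz}dz$ equals the $r$th coefficient of $S_{\rm cl}$ at $\eta=k_r\sigma/2$. The contribution of $S_{\rm cl}$ to Eq.~(\ref{resonant}) is therefore
\begin{equation}\label{alias}
\sum_m(-1)^{pqm}\hat\Theta_{qm}=\frac1q\sum_{j=0}^{q-1}\Theta\Big(p+\frac{2j}q\Big)=\cK_{p/q}(\xi).
\end{equation}

{\it The corner part.} Appendix~\ref{appB} shows that $Z$ contributes $\frac{1+(-1)^{pq}}{2q}\cB(\sigma)+O(|v|/L_0)$. This completes the proof of Eq.~(\ref{main}).

It remains to prove the first bound in Eq.~(\ref{bounds}), for which we return to the original $f$. We have
\[
\hat\Theta_0=\frac12\int_{-1}^1\rho v^2y^2\,dy=\frac{\rho v^2}3 .
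\]
Since $\|S_{\rm cl}\|\le|v|\omega(\eta)$, we have $|\hat\Theta_{qm}|\le|v|\,\omega(qm\xi)/(q|m|)$ for $m\ne0$. Equation~(\ref{alias}) is still valid, and it gives the bound for $q|\xi|\ge1$. For $q|\xi|<1$, note that the variation of $z\mapsto f(k-vw(z))$ is at most $4|v|\sup_{|y|\le v_0}|f'(k+y)|$. The average of a periodic function over $q$ equally spaced points differs from its mean by at most its variation divided by $q$. Integration against $k^2\,dk$ finishes the argument. The bound on $\cB$ is proved in Appendix~\ref{appB}. $\square$

\section{Case of a soft wall}\label{soft}

For comparison we record the elementary solution for the harmonic trap $x^2/2L^4$ with $L=L_0+vt$, also considered in Ref.~\cite{nak11}. The force is $F=-\langle\partial_L(x^2/2L^4)\rangle=2\langle x^2\rangle/L^5$. In the variables $y=x/L$ and $\tau=s/L_0^2$, the comoving problem is an oscillator of unit frequency. It receives the initial kick $\hat p\to\hat p-vL_0\hat y$, so that $\hat y(\tau)=\hat y\cos\tau+(\hat p-vL_0\hat y)\sin\tau$. In equilibrium $\langle\hat y^2\rangle=\langle\hat p^2\rangle$ and $\langle\hat y\hat p+\hat p\hat y\rangle=0$. Hence
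\begin{equation}
F=F_{\rm ad}\big[1-vL_0\sin2\tau+v^2L_0^2\sin^2\tau\big].
\end{equation}
Again the mean over $\tau$ is quadratic and the instantaneous force has a linear term. The levels are equidistant, so this term never dephases. The hierarchy of echoes in Section~\ref{piston} comes from the quadratic spectrum of the hard wall.

\section{Conclusions}\label{concl}

The quadratic law of Ref.~\cite{nak11} holds for the excess work and for the mean force. In that form it extends to any dimension, shape, statistics and velocity. It fails for the instantaneous force, whose transient impulse is linear in $v$ on average.

For a large piston, Eq.~(\ref{main}) gives the instantaneous force at all times. The force begins as wall friction and relaxes to the quadratic value $\rho v^2/3$. The friction returns with weight $1/q$ at each rational fraction $p/q$ of the revival time.

Our results concern non-interacting particles. The pointwise formula requires a constant wall velocity, and at zero temperature we have proved convergence without a rate.

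\appendix

\section{Removal of the regularization}\label{appA}

The even part of $\chi_\ell$ is $U(k_\ell\cos k_\ell x+ivw\sin k_\ell x)$. It is continuous, because the sine vanishes at the jump of $w$. Subtract $k_\ell\cos k_\ell x$ and call the result $h_\ell$. From $|U-1|\le|v|L_0/2$ and $|U'|\le|v|$ we get $|h_\ell|+|h_\ell'|\le C|v|L_0(1+|k_\ell|)^2$. Since $\sum_n(1+|k_n|)^{-3/2}\le CL_0$, the Cauchy--Schwarz inequality and Parseval's identity give
\[
\sum_n(1+|k_n|)^{1/4}|\hat h_{\ell,n}|\le Y_\ell:=C|v|L_0^{3/2}(1+|k_\ell|)^2 .
\]
Write $b_\ell^\epsilon=c_\ell^\epsilon+e_\ell^\epsilon$, where $c_\ell^\epsilon=k_\ell e^{-(is+\epsilon^2)k_\ell^2/2}$ is the value at $v=0$. Using $1-e^{-y^2/2}\le|y|^{1/4}$, we obtain
\[
|e_\ell^\epsilon|\le Y_\ell,\qquad |e^\epsilon_\ell-e^0_\ell|\le\epsilon^{1/4}Y_\ell,\qquad |c^\epsilon_\ell-c^0_\ell|\le\epsilon^{1/4}|k_\ell|^{5/4}.
\]
Now $|b|^2-|c|^2=2\,{\rm Re}(\bar ce)+|e|^2$, and $L_0^{-1}\sum_\ell|f(k_\ell)|(1+|k_\ell|)^4\le C$. Both estimates in Eq.~(\ref{reg}) follow.

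\section{The corner term}\label{appB}

Put $c(\eta)=\int Z(x,\eta)e^{-2ix\eta/\sigma}dx$. Then $\cB(\sigma)=(\pi|\sigma|)^{-1}\int c\,d\eta$ and $|c|\le|v|\omega(\eta)$.

{\it Bound on $\cB$.} For $|\sigma|\ge1$ the bound in Eq.~(\ref{bounds}) is immediate. For $|\sigma|<1$, write $Z=-2v^2g_0+\tilde Z$ on $|x|<|\eta|$, and let $\tilde Z=0$ elsewhere. Since $f$ is even, $g_1(0)=0$. The total variation of $\tilde Z$ in $x$, including its jumps, is therefore at most $|v\eta|\omega(\eta)$. Hence $\tilde Z$ contributes at most $|v\sigma|\omega(\eta)$ to $c$, and $O(|v|)$ to $\cB$. The other part contributes
\[
-\frac{4v^2}\pi\int_0^\infty g_0(\eta)\sin\frac{2\eta^2}{|\sigma|}\,\frac{d\eta}\eta=\frac{2v^2}\pi\int_0^\infty g_0'(\eta)\,{\rm Si}\Big(\frac{2\eta^2}{|\sigma|}\Big)d\eta=O(v^2),
\]
because the sine integral is bounded. No support condition on $g_a$ has been used here.

{\it Summation.} Now let $g_a$ vanish for $|\eta|\ge\eta_0$. The contribution of $Z$ to Eq.~(\ref{resonant}) is
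\[
\Sigma=\frac1{2L_0}\sum_m(-1)^{pqm}c(m\Delta),
\]
and $\cB(\sigma)/q=(2L_0\Delta)^{-1}\int c\,d\eta$. If $\Delta\ge1$, both are $O(|v|/L_0)$ and there is nothing to prove.

Let $\Delta<1$. Substituting $x=y\eta$ gives
\[
c(\eta)=\int_{-1}^1a_y(\eta)\,e^{-2iy\eta^2/\sigma}dy,\qquad a_y(\eta)=|\eta|\,Z(y\eta,\eta).
\]
The amplitude $a_y$ is continuous, and it is smooth on each side of $\eta=0$. There $|a_y|+|a_y'|+|a_y''|\le|v|\omega(\eta)$, uniformly in $y$. Poisson summation yields
\[
\Sigma=\frac1{2L_0\Delta}\sum_{j\equiv pq\ ({\rm mod}\ 2)}\int_{-1}^1dy\int a_y(\eta)\,e^{-i\Phi_j(\eta)}d\eta,\qquad \Phi_j=\frac{2y\eta^2}\sigma+\frac{\pi j\eta}\Delta .
\]
The term $j=0$ is present exactly when $pq$ is even, and it equals $\cB(\sigma)/q$.

Since $q\le Q$, we have $\pi/\Delta=2L_0/(q|\sigma|)\ge32\eta_0/|\sigma|$. For $j\ne0$ and $|\eta|\le\eta_0$ it follows that $|\Phi_j'|\ge|j|/\Delta$ and $|\Phi_j''|\le2\pi/\Delta$, while $\Phi_j'''=0$. Integrate by parts twice. The first integration produces no boundary term. The second produces one, from the jump of $a_y'$ at $\eta=0$. The $\eta$ integral is therefore $O(|v|\Delta^2/j^2)$. The terms $j\ne0$ sum to $O(|v|\Delta/L_0)=O(|v|/L_0)$, as claimed.

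\begin{thebibliography}{99}
\bibitem{hill} D. L. Hill and J. A. Wheeler, Phys. Rev. {\bf 89}, 1102 (1953).
\bibitem{blocki} J. Blocki, Y. Boneh, J. R. Nix, J. Randrup, M. Robel, A. J. Sierk and W. J. Swiatecki, Ann. Phys. (N.Y.) {\bf 113}, 330 (1978).
\bibitem{barnett} A. Barnett, D. Cohen and E. J. Heller, Phys. Rev. Lett. {\bf 85}, 1412 (2000); J. Phys. A {\bf 34}, 413 (2001).
\bibitem{mass} L. D'Alessio and A. Polkovnikov, Ann. Phys. (N.Y.) {\bf 345}, 141 (2014); M. Kolodrubetz, D. Sels, P. Mehta and A. Polkovnikov, Phys. Rep. {\bf 697}, 1 (2017).
\bibitem{nak11} K. Nakamura, S. K. Avazbaev, Z. A. Sobirov, D. U. Matrasulov and T. Monnai, Phys. Rev. E {\bf 83}, 041133 (2011); arXiv:1105.4227.
\bibitem{nak12} K. Nakamura, Z. A. Sobirov, D. U. Matrasulov and S. K. Avazbaev, arXiv:1212.6033.
\bibitem{baba} G. Babajanova, J. Matrasulov and K. Nakamura, arXiv:1804.02258.
\bibitem{revival} M. V. Berry, J. Phys. A {\bf 29}, 6617 (1996); D. L. Aronstein and C. R. Stroud, Phys. Rev. A {\bf 55}, 4526 (1997); R. W. Robinett, Phys. Rep. {\bf 392}, 1 (2004). The $q$-fold speed-up of the motion near a fractional revival is familiar for single wave packets.
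\bibitem{cooney} K. Cooney, arXiv:1703.05282.
\bibitem{groch} P. T. Grochowski, T. Karpiuk, M. Brewczyk and K. Rz\k{a}\.zewski, arXiv:1811.05867.
\bibitem{scale} S. W. Doescher and M. H. Rice, Am. J. Phys. {\bf 37}, 1246 (1969); M. V. Berry and G. Klein, J. Phys. A {\bf 17}, 1805 (1984); A. J. Makowski and S. T. Dembi\'nski, Phys. Lett. A {\bf 154}, 217 (1991).
\bibitem{rellich} F. Rellich, Math. Z. {\bf 46}, 635 (1940).
\bibitem{passive} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. {\bf 58}, 273 (1978); A. Lenard, J. Stat. Phys. {\bf 19}, 575 (1978); K. Fan, Proc. Natl. Acad. Sci. USA {\bf 35}, 652 (1949).
\bibitem{carpet} O. M. Friesch, I. Marzoli and W. P. Schleich, New J. Phys. {\bf 2}, 4 (2000).
\end{thebibliography}

\end{document}
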